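\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Schr\"odinger solutions with prescribed densities]{Schr\"odinger solutions with prescribed endpoint densities via optimal transport on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger equation; Optimal transport; Nelson's approach; Two-point problem; Small divisors.}

\begin{abstract}
Nelson's variational principle derives the Schr\"odinger equation from a transport problem between two prescribed densities. Its action is unbounded below, and the existence of a critical point is usually assumed. We prove that critical points exist on the circle. Let two smooth positive densities be given. For all small values of the Planck constant $h$ outside a thin set, the free Schr\"odinger equation has a smooth, nowhere vanishing solution with exactly these densities at times $0$ and $1$. The solution lies within $O(h^2)$ of the Wasserstein geodesic. The exceptional set has measure $O(h^M)$ in $(0,h]$, for any prescribed $M$. It cannot be removed: for generic densities, the values of $h$ that admit a finite energy solution form a meagre set.
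\end{abstract}
\maketitle

\section{Introduction}
Consider the free Schr\"odinger equation on the circle $\T=\R/2\pi\Z$,
\begin{equation}\label{SE}
hi\,\partial_t\Psi=-\frac{h^2}{2}\,\partial_x^2\Psi ,
\end{equation}
where $h>0$ is the Planck constant. Where $\Psi=\sqrt\rho\,e^{iS/h}$ does not vanish, \eqref{SE} is equivalent to the Madelung system
\begin{equation}\label{Mad}
\rho_t+(\rho S_x)_x=0,\qquad S_t+\frac12S_x^2-\frac{h^2}{2}\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}=0 .
\end{equation}
Nelson's stochastic mechanics \cite{Nelson}, in the variational form of Guerra and Morato \cite{GM}, identifies \eqref{Mad} as the condition for a critical point of
\begin{equation}\label{action}
\mathcal J_h(\rho,v)=\int_0^1\!\!\int_\T\Big(\frac12\rho v^2-\frac{h^2}{8}\frac{\rho_x^2}{\rho}\Big)dx\,dt
\end{equation}
under the constraints
\begin{equation}\label{con}
\rho_t+(\rho v)_x=0,\qquad \rho(0)=\rho^0,\qquad \rho(1)=\rho^1 .
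\end{equation}
For $h=0$ this is the Benamou--Brenier form of optimal transport \cite{BB}, which is solved by the theorems of Brenier and McCann \cite{Bre,McC}. With the opposite sign in front of the Fisher information it is the Schr\"odinger bridge problem, which is convex \cite{Leo}. The analogy underlies the description of \eqref{SE} as a Hamiltonian flow on the Wasserstein space \cite{vR}, and the discrete Schr\"odinger equation of Chow, Li and Zhou \cite{CLZ}.

In this paper we ask whether Nelson's problem has a solution. In terms of the wave function, we look for a solution of \eqref{SE} with
\begin{equation}\label{BVP}
|\Psi(0)|^2=\rho^0,\qquad |\Psi(1)|^2=\rho^1 .
\end{equation}
The question arises in two ways. First, the derivations begin by assuming that the answer is positive. This is the hypothesis of the critical point theorem on graphs in \cite{CLZ}, and the starting point of \cite{Mor} in the continuum. Second, \eqref{BVP} asks to steer a density by the choice of an initial phase. Antil, Kaltenbach and Shah \cite{AKS} solve this problem exactly for isotropic Gaussians, and approximately for short times. It is also the existence counterpart of Pauli's phase retrieval problem, for which most of the literature concerns uniqueness \cite{GKR}. For unitary matrices and uniform densities, existence follows from symplectic topology \cite{IW}. We know of no earlier theorem that produces critical points of \eqref{action} for an open set of endpoint densities.

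Our main result, Theorem \ref{main}, can be summarized as follows. \emph{For any two smooth positive densities and most small $h$, the action \eqref{action} has a smooth positive critical point, which converges to the Wasserstein geodesic as $h\to0$.} The densities need not be close to each other or to the uniform one. Theorem \ref{no} shows that ``most'' cannot be replaced by ``all''.

The difficulty is a small divisor problem. The linearization of \eqref{BVP} leads to an operator $1-W$, where $W$ is the Floquet operator of a quantum kicked rotor with kicks of size $1/h$. Bourgain's localization theorem \cite{Bou} concerns small kicks and does not apply. We use optimal transport instead, in two places. Kantorovich duality makes the eigenphases of $W$ monotone in $h$, so that resonances are rare. The regularity of the transport makes $W$ nearly preserve the sign of the frequency, and the Talbot effect copies this barrier to arbitrarily high frequencies.

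The general frame, a Newton type iteration with exclusion of parameters, comes from Craig and Wayne \cite{CW} and Berti and Bolle \cite{BeBo}. The induction on scales goes back to Fr\"ohlich and Spencer \cite{FS}, and the count of resonances to Wegner \cite{Weg}. That one barrier on each side suffices in one dimension is familiar from upper bounds on quantum transport \cite{DT}. No result of these papers is used in the proof.

The paper is organized as follows. Section 2 explains why some values of $h$ must be excluded. Section 3 reviews Nelson's approach and optimal transport on the circle. In Section 4 we state the main theorem and introduce $W$, whose properties are proved in Section 5. In Section 6 we solve the linearized problem and complete the proof. Section 7 contains examples.

\section{Why exclude some values of $h$?}
Let $D=-i\partial_x$, and let $U=e^{-ihD^2/2}$ be the time one map of \eqref{SE}. A small phase perturbation of a constant gives
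\[
|U(1+i\epsilon\cos kx)|^2=1+2\epsilon\sin(hk^2/2)\cos kx+O(\epsilon^2).
\]
To prescribe the $k$-th Fourier mode of the final density, we must therefore divide by $\sin(hk^2/2)$.

Some of these divisors are obstructions for the nonlinear problem as well. We have $U^*e^{ikx}U=e^{ihk^2/2}e^{ikx}e^{ihkD}$. If $hk\in2\pi\Z$, the last factor is the identity, which is the Talbot effect \cite{BK}. Every $L^2$ solution of \eqref{SE} and \eqref{BVP} then satisfies $|\widehat{\rho^0}(k)|=|\widehat{\rho^1}(k)|$. This leads to the following statement, whose hypothesis holds for generic smooth densities.

\begin{theorem}\label{no}
Suppose that $|\widehat{\rho^0}(k)|\ne|\widehat{\rho^1}(k)|$ for all $k\ge1$. Then \eqref{SE}, \eqref{BVP} has no $L^2$ solution for $h\in2\pi\mathbb Q$. The set of $h>0$ for which it has an $H^1$ solution is meagre.
\end{theorem}
\begin{proof}
The first claim was just shown. By Rellich's theorem, the set of $h\in[1/n,n]$ that admit a solution with $\|\Psi(0)\|_{H^1}\le n$ is closed. It misses $2\pi\mathbb Q$, so it is nowhere dense.
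\end{proof}

\section{Review of Nelson's approach and optimal transport}
From now on $\rho^0,\rho^1$ are smooth positive probability densities on $\T$. We write $\ip fg=\int\bar fg\,dx$, and $\|\cdot\|$ for the $L^2$ norm or the operator norm on $L^2$.

A smooth pair $(\rho,v)$ with $\rho>0$ satisfying \eqref{con} is a \emph{critical point} if the first variation of $\mathcal J_h$ vanishes along all smooth families satisfying \eqref{con}. With $m=\rho v$, this variation is
\[
\int_0^1\!\!\int_\T\Big[v\,\delta m-\Big(\frac12v^2-\frac{h^2}2\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)\delta\rho\Big]dx\,dt .
\]
If $v=S_x$ for a periodic $S$ and \eqref{Mad} holds, it equals $\iint(S_x\delta m+S_t\delta\rho)$. This is zero, because $\delta\rho_t+\delta m_x=0$ and $\delta\rho$ vanishes at $t=0,1$. Conversely, every critical point arises in this way \cite{GM}. There is no minimizer: adding $\epsilon\sin(\pi t)\cos kx$ to $\rho$, correcting $m$ accordingly and letting $k\to\infty$ sends $\mathcal J_h$ to $-\infty$.

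Next we recall the case $h=0$. Let $F_j(x)=\int_0^x\rho^j$ on $\R$, and choose $c$ so that $\kappa=F_1^{-1}\circ(F_0+c)$ satisfies $\int_0^{2\pi}(\kappa(x)-x)\,dx=0$. Then $\kappa(x)=x+S_0'(x)$ with $S_0$ smooth and periodic, and $\kappa_t(x)=x+tS_0'(x)$ is a diffeomorphism of $\T$ for $0\le t\le1$. Define $\rho(t)=(\kappa_t)_\#\rho^0$ and $S(t,\kappa_t(x))=S_0(x)+\frac t2S_0'(x)^2$, and put $S_1=S(1,\cdot)$. Then
\[
\rho_t+(\rho S_x)_x=0,\qquad S_t+\tfrac12S_x^2=0,\qquad\rho(1)=\rho^1 .
\]
\emph{From now on $(\rho,S)$ denotes this pair.} Since $S_0(x)+x^2/2$ is convex,
\begin{equation}\label{Kant}
\tfrac12(y-x)^2+S_0(x)-S_1(y)\ge0\quad\text{for all }x,y\in\R,
\end{equation}
with equality for $y=\kappa(x)$. By Kantorovich duality, $\rho$ is the Wasserstein geodesic and $\mathcal J_0(\rho,S_x)=\frac12\mathcal W_2(\rho^0,\rho^1)^2$.

The substitution $\Psi=e^{iS/h}w$ turns \eqref{SE} into
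\begin{equation}\label{weq}
w_t+S_xw_x+\tfrac12S_{xx}w=\tfrac{ih}2w_{xx}.
\end{equation}
Let $Y_h(t,t')$ be the propagator of \eqref{weq}, defined for all real $h$, and let $Y_h=Y_h(1,0)$. Thus $Y_h=e^{-iS_1/h}Ue^{iS_0/h}$ for $h\neq0$. The right side of \eqref{weq} drops out of every $H^k$ energy estimate. Hence $Y_h(t,t')$ is unitary on $L^2$ and bounded on $H^k$, $k\in\Z$, uniformly in $h$. By Duhamel's formula it is smooth in $h$, each $h$-derivative costing two derivatives in $x$. The operator $Y_0(t,0)f=(f/\sqrt{\kappa_t'})\circ\kappa_t^{-1}$ is real and maps $\sqrt{\rho^0}$ to $\sqrt{\rho(t)}$. Moreover,
\begin{equation}\label{exp}
Y_h=Y_0\big(1+ihQ+O(h^2)\big),\qquad Q=\frac12\int_0^1Y_0(0,t)\,\partial_x^2\,Y_0(t,0)\,dt .
\end{equation}
Here $Q$ is $\frac12\partial_xq\partial_x$ plus a real potential, with $q=\int_0^1(\kappa_t')^{-2}dt>0$. At intermediate times there is a similar expansion, again with a real operator in place of $Q$.

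The following modulated energy identity is the quantum form of \eqref{Kant}.

\begin{lemma}\label{identity}
If $\Psi=e^{iS/h}w$ is an $H^1$ solution of \eqref{SE}, then
\[
\frac{h^2}2\|\Psi_x(0)\|^2+\int S_0|\Psi(0)|^2-\int S_1|\Psi(1)|^2=\frac{h^2}2\int_0^1\|w_x(t)\|^2dt .
\]
\end{lemma}
\begin{proof}
The current of $\Psi$ is $S_x|w|^2+h\IM(\bar ww_x)$, and $S_t=-\frac12S_x^2$. Therefore
\[
\frac d{dt}\int S|\Psi|^2=\int\Big(\frac12S_x^2|w|^2+hS_x\IM(\bar ww_x)\Big)=\frac{h^2}2\|\Psi_x\|^2-\frac{h^2}2\|w_x\|^2 .
\]
Integrate in time and use that $\|\Psi_x\|$ is conserved.
\end{proof}

\section{Critical points on the circle}
\begin{theorem}[Existence of critical points]\label{main}
Let $\rho^0,\rho^1$ be smooth positive probability densities on $\T$, and let $M\ge3$ be an integer. There are constants $h_0,C>0$ and a Borel set $G\subset(0,h_0]$ with
\[
|(0,h]\setminus G|\le Ch^M\qquad\text{for all }h\le h_0,
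\]
such that the following holds for every $h\in G$.
\begin{itemize}
\item[(a)] Problem \eqref{SE}, \eqref{BVP} has a smooth solution $\Psi=\sqrt{\rho^h}e^{iS^h/h}$, where $\rho^h>0$ and $S^h$ are smooth real functions on $[0,1]\times\T$. In particular, $(\rho^h,S^h_x)$ is a critical point of \eqref{action}, \eqref{con}.
\item[(b)] For all $t\in[0,1]$,
\[
\|\rho^h(t)-\rho(t)\|_{C^M}+\|S^h(t)-S(t)\|_{C^M}\le Ch^2 .
\]
Consequently $\mathcal J_h(\rho^h,S^h_x)=\frac12\mathcal W_2(\rho^0,\rho^1)^2+O(h^2)$.
\end{itemize}
\end{theorem}

\begin{remark}
On a time interval of length $T$, the problem depends only on the product $hT$. So for fixed $h$, the theorem gives a solution for most short times.
\end{remark}

The proof is completed in Section 6. We begin with a solution up to a high power of $h$.

\begin{lemma}\label{wkb}
For every $J$ there is a smooth real function $\xi=\sum_{j=1}^Jh^j\xi_j(x)$ such that the smooth function $e(h,x)=|Y_h(\sqrt{\rho^0}e^{i\xi})|^2-\rho^1$ is $O(h^{J+2})$.
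\end{lemma}
\begin{proof}
For $\xi=0$ we have $e=O(h^2)$, because $Y_0$ and $Q$ are real. Suppose that $e=h^{j+1}e_j+O(h^{j+2})$ with $j\ge1$. By unitarity, $e_j$ has mean zero. Add $\phi=h^j\xi_j$ to $\xi$, and let $f=\sqrt{\rho^0}e^{i\xi}$. Since $Y_0e^{-i\phi}Y_0^{-1}$ is multiplication by a unimodular function, $Y_he^{i\phi}f$ has the same modulus as
\[
Y_0e^{-i\phi}Y_0^{-1}Y_he^{i\phi}f=Y_hf-h^{j+1}Y_0[Q,\xi_j]f+O(h^{j+2}).
\]
We have $2\sqrt{\rho^0}\,[Q,\xi_j]\sqrt{\rho^0}=(q\rho^0\xi_j')'$. So the term of order $h^{j+1}$ disappears if $(q\rho^0\xi_j')'=\kappa'\,(e_j\circ\kappa)$. The right side has mean zero, so this equation has a smooth periodic solution.
\end{proof}

\subsection{Constants and notation}
It suffices to treat $h$ in a dyadic interval $I=[h_*,2h_*]$ with $h_*$ small, and to exclude a subset of measure $O(h_*^M)$. We set
\[
L=\lceil h_*^{-M}\rceil,\qquad\sigma=100\cdot124^2,\qquad s=3\sigma+M,\qquad\nu=2s+110 .
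\]
No attempt is made to optimize these exponents. We apply Lemma \ref{wkb} with $J=125M\nu$ and put
\[
\psi^{\rm a}=\sqrt{\rho^0}\,e^{i\alpha},\qquad\alpha=S_0/h+\xi .
\]
Then $U\psi^{\rm a}=\sqrt{\rho^1+e}\;e^{i\beta}$ with $\beta=S_1/h+\tilde\xi$, where $\tilde\xi$ is smooth in $(h,x)$ and vanishes at $h=0$.

Implicit constants depend only on $\rho^0$, $\rho^1$, $M$ and any displayed Sobolev index. They are absorbed into powers of $L$ by taking $h_*$ small. We write $P_\ell$ for the projection onto the frequencies $|k|\le\ell$, and say that the functions in its range have \emph{degree} $\le\ell$. We write $\Pi_k$ for the projection onto the frequencies greater than $k$. For an operator $X$, let $\bar Xf=\overline{X\bar f}$ and $X^T=\bar X^*$. Note that $U^T=U$.

\subsection{The return operator}
We call $\psi$ \emph{admissible} if $\|\psi-\psi^{\rm a}\|_{H^{s+1}}\le L^{-s}$. In that case $a=|\psi|$ and $b=|U\psi|$ are bounded above and below. Define
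\[
A=\psi/a,\qquad B=U\psi/b,\qquad V=\bar BUA,\qquad W=V^TV=AU\bar B^2UA .
\]
The \emph{return operator} $W$ is unitary and $W^*=\bar W$. Since $Va=\bar Va=b$ and $V^T=\bar V^{-1}$, we have $Wa=a$.

To describe $W$ at high frequencies, let $\tau_y=e^{-iyD}$ be the translation by $y$. For $\theta=(\theta_1,\theta_2)\in\T^2$ put
\[
W_\theta=e^{-i\theta_1}A\,\tau_{\theta_2}U\bar B^2U\tau_{\theta_2}A=e^{-i\theta_1}(A\tau_{\theta_2}\bar A)\,W\,(\bar A\tau_{\theta_2}A).
\]
Thus $W_0=W$. Conjugation by $e^{ikx}$ replaces $D$ with $D+k$, so
\begin{equation}\label{cov}
e^{-ikx}W_\theta e^{ikx}=W_{\theta*k},\qquad\theta*k=(\theta_1+2k\theta_2+hk^2,\ \theta_2+hk).
\end{equation}

The functions $A,B,a^{\pm1},b^{\pm1}$ are $O(h^{-s-1})$ in $H^{s+1}$. Let $X$ be a product of at most ten factors, each of which is one of these functions, its conjugate, or a unitary Fourier multiplier. If $P$ and $P'$ project onto sets of frequencies at distance at least $d\ge L$, then
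\begin{equation}\label{tail}
\|PXP'\|\le d^{-s/2}.
\end{equation}
Indeed, split each function at frequency $d/10$. The low parts do not contribute. Each high part is $O(d^{-s}h^{-s-1})$ in $L^\infty$, and $h^{-3}\le d$.

Let $W^{\rm a}_\theta$ be the operator associated with $\psi^{\rm a}$, and $W^{\rm a}=W_0^{\rm a}$. For admissible $\psi$,
\begin{equation}\label{close}
\|W_\theta-W^{\rm a}_\theta\|=O(L^{-s}).
\end{equation}

\begin{lemma}\label{semi}
The following hold for every $k\in\Z$, uniformly in $h$.
\begin{itemize}
\item[(i)] $W^{\rm a}=1+2ih\tilde Q+O(h^2)$ from $H^{k+4}$ to $H^k$. Here $\tilde Q$ is a real symmetric elliptic operator whose kernel is spanned by $\sqrt{\rho^0}$.
\item[(ii)] If $|\theta-(\pi,0)|\le h^2$, then $W^{\rm a}_\theta$ is bounded on $H^k$, the operator $1+W^{\rm a}_\theta$ is $O(h)$ from $H^{k+2}$ to $H^k$, and $[W^{\rm a}_\theta,\Pi_0]$ is bounded from $H^{-k}$ to $H^k$.
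\end{itemize}
\end{lemma}
\begin{proof}
For $\psi^{\rm a}$ we have $V=e^{-i\tilde\xi}Y_he^{i\xi}$ and $V^T=e^{i\xi}Y_{-h}(0,1)e^{-i\tilde\xi}$. By \eqref{exp}, $V=Y_0(1+ih\tilde Q+O(h^2))$, where $\tilde Q-Q$ is a real potential. This gives the expansion in (i). The identity $W^{\rm a}\sqrt{\rho^0}=\sqrt{\rho^0}$ implies $\tilde Q\sqrt{\rho^0}=0$. Hence $2\sqrt{\rho^0}\,\tilde Q(\sqrt{\rho^0}f)=(q\rho^0f')'$, which identifies the kernel.

For (ii), Duhamel's formula shows that $W^{\rm a}-1=O(h)$ from $H^{k+2}$ to $H^k$. Each of $A\tau_{\theta_2}\bar A$ and $\bar A\tau_{\theta_2}A$ is $\tau_{\theta_2}$ followed by multiplication by a function that is $1+O(h)$ in every $C^m$. This proves the first two claims.

The commutator of $\Pi_0$ with a smooth function is a smoothing operator, and $\Pi_0$ commutes with $D$. So the commutator of $\Pi_0$ with the generator $Z(t)$ of \eqref{weq} is smoothing and independent of $h$. It follows that
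\[
[Y_h,\Pi_0]=\int_0^1Y_h(1,t)[Z(t),\Pi_0]Y_h(t,0)\,dt
\]
is smoothing uniformly in $h$. The same holds for all the other factors of $W^{\rm a}_\theta$.
\end{proof}

\section{Some properties of the return operator}
\subsection{Barriers}
We call $h\in I$ \emph{Diophantine} if $\operatorname{dist}(jh,2\pi\Z)\ge1/(Lj^2)$ for all integers $j\ge1$. The other values form a set of measure $O(1/L)$. In this subsection $h$ is Diophantine and $\psi$ is admissible.

\begin{definition}
A point $\theta\in\T^2$ is an \emph{$\ell$-barrier} if, for all $u\in L^2$,
\begin{equation}\label{bar}
\|[W_\theta,\Pi_0]u\|\le\ell^4\|P_\ell(1-W_\theta)u\|+\ell^{-\sigma}\|u\|.
\end{equation}
\end{definition}

At a barrier, a solution of $W_\theta u=u$ can be cut in two with a very small error. By \eqref{cov}, if $\theta*k$ is an $\ell$-barrier, then \eqref{bar} holds for $W_\theta$ with $\Pi_k$ in place of $\Pi_0$, and with the projection $P_{k,\ell}$ onto $[k-\ell,k+\ell]$ in place of $P_\ell$.

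\begin{proposition}\label{barriers}
Let $\ell_0=L$ and $\ell_{n+1}=\ell_n^{124}$. For every $n\ge0$ there is a ball of radius $\ell_n^{-5}$ in $\T^2$ that consists of $\ell_n$-barriers.
\end{proposition}

The proof needs a quantitative form of Weyl's equidistribution theorem.

\begin{lemma}\label{weyl}
Let $\ell\ge L$ be an integer, let $\theta\in\T^2$, and fix a ball of radius $\ell^{-5}$ in $\T^2$. Among any $\ell^{122}$ consecutive integers there is a $k$ such that $\theta*k$ lies in the ball.
\end{lemma}
\begin{proof}
Put $R=\ell^{122}$. For $p\in\Z^2\setminus\{0\}$, let $m_p$ be the average of $e^{ip\cdot(\theta*k)}$ over the given integers. If $p_1=0$, the sum is geometric and $|m_p|\le CLp_2^2/R$. If $p_1\ne0$, we use van der Corput's inequality \cite[Ch.~1, Lemma 3.1]{KN} with $H\le R$ shifts. The differenced sums are geometric with ratios $e^{2ip_1jh}$, $1\le j<H$, so
\[
|m_p|^2\le C\big(H^{-1}+Lp_1^2H^2/R\big).
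\]
With $H=\lceil(R/L)^{1/3}\rceil$ we obtain $|m_p|\le C|p|^2\ell^{-121/6}$ in both cases.

Take a bump function $f\ge0$ supported in the ball, with mean $1$ and $\sum|p|^2|\hat f(p)|\le C\ell^{20}$. The average of $f(\theta*k)$ is $1+O(\ell^{-1/6})$, which is positive.
\end{proof}

\begin{proof}[Proof of Proposition \ref{barriers}]
\emph{Step 1: the first scale.} Let $|\theta-(\pi,0)|\le L^{-5}$. Put $K=[W^{\rm a}_\theta,\Pi_0]$ and $X=\frac12(1+W^{\rm a}_\theta)$. For every $m$,
\[
Ku=\frac12K\sum_{j<m}X^j(1-W^{\rm a}_\theta)u+KX^mu .
\]
By Lemma \ref{semi}(ii), $\|KX^m\|=O(h^m)$ and $K\sum_{j<m}X^j$ is bounded from $H^{-s}$ to $L^2$. Taking $m=Ms$, we obtain
\[
\|Ku\|\le C\|P_L(1-W^{\rm a}_\theta)u\|+CL^{-s}\|u\|.
\]
By \eqref{close}, $\theta$ is an $L$-barrier.

\emph{Step 2: choice of the next ball.} Assume the claim for $\ell=\ell_n$, and let $\ell'=\ell^{124}$. We find a ball of radius $\ell'^{-5}$ on which
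\begin{equation}\label{coer}
\|u\|\le\ell'^3\|(1-W_\theta)u\|\qquad\text{for all $u$ of degree}\le\ell'.
\end{equation}
Consider $2\ell'+2$ equally spaced angles $\theta_1$. Suppose that for each of them there is a unit vector $u$ of degree $\le\ell'$ with $\|(W-e^{i\theta_1})u\|\le2\ell'^{-3}$. Since $W$ is unitary, the inner product of any two of these vectors is at most $2(\ell'+1)\ell'^{-3}$ in modulus. They are therefore linearly independent, which is impossible in dimension $2\ell'+1$.

So \eqref{coer} holds with constant $\ell'^3/2$ at some point $(\theta_1,0)$. Since $\|(W_\theta-W_{\theta'})P_{\ell'}\|\le C\ell'|\theta-\theta'|$, it holds as stated on the ball of radius $\ell'^{-5}$ about that point.

\emph{Step 3: amplification.} Fix $\theta$ in this ball and put $d=\ell^{123}$. By Lemma \ref{weyl}, for $1\le j\le251$ there are integers $k_j^\pm\in\pm[3jd,3jd+d]$ such that $\theta*k_j^\pm$ are $\ell$-barriers. Let $\chi_j=\Pi_{k_j^-}-\Pi_{k_j^+}$. These are nested projections onto intervals contained in $[-\ell',\ell']$. For $u\in L^2$ put
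\[
x_j=\|\chi_ju\|,\qquad f=\|P_{\ell'}(1-W_\theta)u\|.
\]
Let $j\le250$ and $k=k_j^\pm$. The frequencies of $(1-\chi_{j+1})u$ are at distance at least $d$ from $[k-\ell,k+\ell]$. Apply the barrier inequality at $k$ to $\chi_{j+1}u$, and \eqref{tail} to $(1-\chi_{j+1})u$. This gives
\[
\|[W_\theta,\Pi_k]u\|\le\ell^4f+\ell^{-\sigma}x_{j+1}+3\ell^4d^{-s/2}\|u\|.
\]
Now $(1-W_\theta)\chi_ju=\chi_j(1-W_\theta)u-[W_\theta,\chi_j]u$. By \eqref{coer},
\[
x_j\le3\ell'^3\ell^4f+\ell^{-\sigma/2}x_{j+1}+6\ell'^3\ell^4d^{-s/2}\|u\|.
\]
We iterate this $250$ times and use $x_{251}\le\|u\|$ and $s\ge3\sigma$. The result is
\[
x_1\le6\ell'^3\ell^4f+2\ell^{-125\sigma}\|u\|.
\]
Finally, \eqref{tail} gives $\|[W_\theta,\Pi_0]u\|\le2x_1+2d^{-s/2}\|u\|$. Hence $\theta$ is an $\ell'$-barrier.
\end{proof}

\subsection{Resonances}
Barriers let us cut the problem at a finite frequency. It remains to invert $1-W$ between the cuts.

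\begin{definition}
Let $N\ge L$ be an integer and let $\psi$ be admissible. The pair $(h,\psi)$ is \emph{nonresonant at scale $N$} if
\begin{equation}\label{nr}
\|(1-W)u\|^2+|\ip au|^2\ge N^{-30}\|u\|^2\qquad\text{for all $u$ of degree}\le6N .
\end{equation}
\end{definition}

\begin{proposition}\label{wegner}
Let $E\subset I$, and let $\psi(h)$ be admissible for each $h\in E$. Suppose that $h\mapsto\psi(h)-\psi^{\rm a}(h)\in H^{s+1}$ has Lipschitz constant at most $L^{-s}$ on $E$. Then the set of $h\in E$ for which \eqref{nr} fails has outer measure $O(N^{-2})$.
\end{proposition}
\begin{proof}
Put $R=6N$ and $\Gamma=2-W-W^*+\ip a\cdot a$. The left side of \eqref{nr} is $\ip u{\Gamma u}$.

\emph{Step 1: almost invariant vectors oscillate.} Let $C_1$ be given. We claim that, for $h_*$ small,
\begin{equation}\label{osc}
\|u\|=1\ \text{ and }\ \ip u{\Gamma u}\le h^4\quad\Longrightarrow\quad\|u_x\|\ge C_1 .
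\end{equation}
Otherwise there is a sequence of counterexamples with $h\to0$ that converges in $L^2$ to a unit vector $u_\infty\perp\sqrt{\rho^0}$. For smooth $v$, \eqref{close} gives $\ip v{(W^{\rm a}-1)u}=O(h^2)$. By Lemma \ref{semi}(i) and $(W^{\rm a})^*=\overline{W^{\rm a}}$, it follows that $\ip{\tilde Qv}u=O(h)$. Thus $\tilde Qu_\infty=0$, a contradiction.

\emph{Step 2: the variation of $W$.} Write $A=e^{i(\alpha+\alpha_1)}$ and $B=e^{i(\beta+\beta_1)}$. By the hypotheses, $\alpha_1$ and $\beta_1$ are $O(h)$ in $C^1$, and as $L^\infty$-valued functions of $h\in E$ they have Lipschitz constant $O(h)$. Freeze $\alpha_1,\beta_1$ and differentiate the rest of $V$ in $h$. The derivative is $-iVK$, where
\[
K=\tfrac12\bar AD^2A-\partial_h\alpha+V^*(\partial_h\beta)V .
\]
On functions of degree $\le R$, the operators $K$ and $\bar K$ are $O(R^2)$, and the second derivative of the frozen $W$ is $O(R^4)$. Therefore, for $h,h'\in E$,
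\begin{equation}\label{dW}
(W(h')-W(h))P_R=(h'-h)\big[-i(\bar KW+WK)P_R+O(h+R^4|h'-h|)\big],
\end{equation}
with $K$ and $W$ on the right taken at $h$.

We have $\partial_h\alpha=-S_0/h^2+O(1)$ and $\partial_h\beta=-S_1/h^2+O(1)$. Apply Lemma \ref{identity} to the solution with $\Psi(0)=Au$. For this solution, $|\Psi(1)|=|Vu|$ and $w(0)=e^{i(\xi+\alpha_1)}u$. Using the uniform $H^1$ bounds for \eqref{weq}, we get
\begin{equation}\label{pos}
\ip u{Ku}=\frac12\int_0^1\|w_x\|^2dt+O(\|u\|^2)\ge c\|u_x\|^2-C\|u\|^2 .
\end{equation}
The same lower bound holds for $\bar K$.

\emph{Step 3: a monotone family.} Fix an interval $[h_1,h_1+R^{-12}]$. For $h\in E$ in this interval, consider the Hermitian matrix
\[
H(h)=P_R\Big[-\frac{W-W^*}{2i}+R^9(h-h_1)\Gamma\Big]P_R
\]
on the range of $P_R$. Let $h<h'$ be two such points, let $u$ be a unit vector of degree $\le R$, and put $\mu^2=\ip u{\Gamma(h)u}$. The matrix $P_R\Gamma P_R$ has Lipschitz constant $O(R^2)$ in $h$. So \eqref{dW} gives
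\[
\frac{\ip u{(H(h')-H(h))u}}{h'-h}=\RE\ip u{(\bar KW+WK)u}+R^9\mu^2+O(h+R^{-1}).
\]
If $\mu>R^{-3}$, the right side is at least $R^3-CR^2$. If $\mu\le R^{-3}$, its first term is $\ip u{(K+\bar K)u}+O(R^{-1})$, and $\ip u{(K+\bar K)u}\ge2$ by \eqref{osc} and \eqref{pos}. In both cases the right side is at least $1$. By the min-max principle, each ordered eigenvalue of $H$ increases by at least $h'-h$ from $h$ to $h'$.

If \eqref{nr} fails at $h$ for a unit vector $u$, then $\|H(h)u\|\le2N^{-15}$. So some eigenvalue of $H(h)$ lies in $[-2N^{-15},2N^{-15}]$. For each of the $2R+1$ eigenvalues, this happens on a set of diameter at most $4N^{-15}$. Since $I$ is covered by $R^{12}$ intervals of length $R^{-12}$, the total measure is $O(R^{13}N^{-15})$.
\end{proof}

\section{Linearized problems}
The derivative of the map $\psi\mapsto(|\psi|^2,|U\psi|^2)$ is the real linear operator
\[
T\varphi=\big(2\RE(\bar\psi\varphi),\ 2\RE(\overline{U\psi}\,U\varphi)\big).
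\]
Let $\mathcal Y_N$ be the space of pairs $g=(g^0,g^1)$ of real functions of degree $\le2N$ with $\int g^0=\int g^1$.

\begin{proposition}\label{lin}
Let $h$ be Diophantine, let $N\ge L^{124}$, and let $(h,\psi)$ be nonresonant at scale $N$. For every $g\in\mathcal Y_N$ there is a $\varphi$ of degree $\le8N$ with
\[
\|\varphi\|\le N^{17}\|g\|,\qquad\|T\varphi-g\|\le N^{-4}\|g\|.
\]
\end{proposition}
\begin{proof}
Put $f_0=g^0/2a$ and $f_1=g^1/2b$. We look for $\varphi=A(f_0+iu)$ with $u$ real. The first component of $T\varphi$ is then $g^0$. The second equals $g^1$ exactly when
\begin{equation}\label{real}
\frac{V-\bar V}{2i}\,u=\frac{V+\bar V}2f_0-f_1 .
\end{equation}
After multiplication by $-2iV^T$, this becomes
\[
(1-W)u=z,\qquad z=-i(1+W)f_0+2iV^Tf_1 .
\]
Both sides of \eqref{real} involve only real operators and real data. So it suffices to find a complex approximate solution and take its real part. We have $\ip az=-i\int g^0+i\int g^1=0$. Also $\|z\|\le C\|g\|$ and, by \eqref{tail}, $\|(1-P_{3N})z\|\le CN^{-s/2}\|g\|$.

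Choose $n$ with $\ell_{n+1}\le N<\ell_{n+2}$. Then $\ell_n^4\le N$ and $\ell_n^{-\sigma}\le N^{-100}$. By Proposition \ref{barriers} and Lemma \ref{weyl}, there are $k^\pm\in\pm[4N,5N]$ such that $0*k^\pm$ are $\ell_n$-barriers. With $\chi=\Pi_{k^-}-\Pi_{k^+}$ we obtain, for all $v\in L^2$,
\[
\|[W,\chi]v\|\le2N\|P_{6N}(1-W)v\|+2N^{-100}\|v\|.
\]
Let $v'=\chi v-\lambda\chi a$, where $\lambda=O(\|v\|)$ is chosen so that $\ip a{v'}=0$. Recall that $Wa=a$, and that $\|(1-\chi)a\|\le CN^{-s/2}$ by \eqref{tail}. Then \eqref{nr} gives
\[
\|v'\|\le N^{15}\|(1-W)v'\|\le3N^{16}\|P_{6N}(1-W)v\|+3N^{-85}\|v\|.
\]
Now $v=v'+\lambda a+(1-\chi)(v-\lambda a)$. We pair this with $\bar z$, which is orthogonal to $a$. Replacing $v$ by $\bar v$ and using $W^*=\bar W$, we find
\[
|\ip zv|\le C\|g\|\big(N^{16}\|P_{6N}(1-W^*)v\|+N^{-85}\|v\|\big)\qquad\text{for all }v\in L^2 .
\]
By the Hahn--Banach theorem, $z=(1-W)u+r$, where $u$ has degree $\le6N$,
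\[
\|u\|\le CN^{16}\|g\|\qquad\text{and}\qquad\|r\|\le CN^{-85}\|g\|.
\]
Take $\varphi=P_{8N}[A(f_0+i\RE u)]$. By \eqref{tail}, the projection adds an error $O(N^{16-s/2}\|g\|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: the iteration.} Let $N_n=8^nL^{124}$ and $\psi_0=P_{N_0}\psi^{\rm a}$. Suppose that $\psi_n(h)$ has been defined for $h\in I$ and has degree $\le N_n$. Its residual
\[
g_n=\big(|\psi_n|^2-P_{2N_n}\rho^0,\ |U\psi_n|^2-P_{2N_n}\rho^1\big)
\]
belongs to $\mathcal Y_{N_n}$. Let $T_n$ be the operator $T$ at $\psi_n$, restricted to functions of degree $\le8N_n$. Using real adjoints, define
\[
\mathcal G_n=(T_n^*T_n+N_n^{-40})^{-1}T_n^*,\qquad c_n=-\mathcal G_ng_n,\qquad\psi_{n+1}=\psi_n+c_n .
\]
These objects are continuous in $h\in I$, and $\|\mathcal G_n\|\le N_n^{20}$. Since the equations are quadratic,
\begin{equation}\label{rec}
g_{n+1}=(1-T_n\mathcal G_n)g_n+(|c_n|^2,|Uc_n|^2)-(P_{2N_{n+1}}-P_{2N_n})(\rho^0,\rho^1).
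\end{equation}
Let $E_0$ be the set of Diophantine $h\in I$. Let $E_{n+1}$ be the set of $h\in E_n$ for which $\psi_n$ is admissible and $(h,\psi_n)$ is nonresonant at scale $N_n$.

The function $\mathcal G_ng$ minimizes $\|T_n\varphi-g\|^2+N_n^{-40}\|\varphi\|^2$. So Proposition \ref{lin} gives
\begin{equation}\label{gain}
\|(1-T_n\mathcal G_n)g\|\le2N_n^{-3}\|g\|\qquad\text{for }h\in E_{n+1},\ g\in\mathcal Y_{N_n}.
\end{equation}

\emph{Step 2: the estimates.} Let $\epsilon_n$ be the supremum of $\|g_n\|$ on $E_n$, and let $\lambda_n$ be the Lipschitz constant of $h\mapsto g_n\in L^2\times L^2$ on $E_n$. We prove by induction that
\begin{equation}\label{ind}
\epsilon_n\le N_n^{-\nu},\qquad\lambda_n\le N_n^{86-\nu},
\end{equation}
and that $\psi_n$ satisfies the hypotheses of Proposition \ref{wegner} on $E_n$.

For $n=0$ this follows from Lemma \ref{wkb} and the choice of $J$. Indeed, $\psi_0-\psi^{\rm a}$ and its $h$-derivative are smaller than any power of $h$ in every Sobolev space.

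Assume the claims up to $n$, and write $N=N_n$. On $E_n$, the operator $T_n$ is bounded and has Lipschitz constant $O(N^2)$. Hence $\mathcal G_n$ and $T_n\mathcal G_n$ have Lipschitz constants at most $N^{83}$ and $N^{84}$. It follows that, in $L^2$,
\[
\|c_n\|\le N^{20-\nu},\qquad\operatorname{Lip}c_n\le N^{20}\lambda_n+N^{83}\epsilon_n\le2N^{106-\nu}.
\]
In $H^{s+1}$ both quantities are therefore $O(N^{-s-3})$. Summing over the steps, we see that $\psi_{n+1}$ satisfies the hypotheses of Proposition \ref{wegner}.

Next we use \eqref{rec}, \eqref{gain}, and the bound $\|f\|_{L^\infty}\le CN^{1/2}\|f\|$ for $f$ of degree $\le8N$. For every $k$ we get
\begin{equation}\label{eps}
\epsilon_{n+1}\le2N^{-3}\epsilon_n+CN^{41}\epsilon_n^2+C_kN^{-k}\le3N^{-3}\epsilon_n+C_kN^{-k}.
\end{equation}
The difference $g_n(h)-g_n(h')$ also lies in $\mathcal Y_N$, and the last term of \eqref{rec} does not depend on $h$. So in the same way
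\[
\lambda_{n+1}\le2N^{-3}\lambda_n+N^{84}\epsilon_n+CN^{127-2\nu}\le N^{85-\nu}.
\]
Take $k=\nu+1$ in \eqref{eps}. Since $N_{n+1}=8N$ and $N$ is large, \eqref{ind} holds for $n+1$.

\emph{Step 3: the limit.} By Proposition \ref{wegner}, $|E_n\setminus E_{n+1}|=O(N_n^{-2})$. Thus the Borel set $E_\infty=\bigcap E_n$ satisfies $|I\setminus E_\infty|=O(1/L)=O(h_*^M)$. We let $G$ be the union of these sets over the small dyadic intervals $I$.

By \eqref{eps}, $\epsilon_n=O(N_n^{-k})$ for every $k$. So for $h\in E_\infty$ the sequence $\psi_n$ converges in $C^\infty$ to an admissible $\psi$ with $|\psi|^2=\rho^0$ and $|U\psi|^2=\rho^1$. The function $\Psi(t)=e^{-ithD^2/2}\psi$ is a smooth solution of \eqref{SE} and \eqref{BVP}.

Let $w=e^{-iS/h}\Psi$. By admissibility, $w(0)=\sqrt{\rho^0}e^{i\xi}+O(h^2)$ in $H^{s+1}$. The expansion of $Y_h(t,0)$ then gives
\[
w(t)=\sqrt{\rho(t)}+ih\,w_1(t)+O(h^2)\quad\text{in }H^{s+1},
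\]
uniformly in $t\in[0,1]$, where $w_1$ is real, smooth and independent of $h$. In particular $\RE w>0$. Put $\rho^h=|w|^2$ and $S^h=S+h\arg w$, with the principal argument. Since $s\ge M$, this proves (a) and (b).
\end{proof}

\section{Examples}
\begin{example}[Focusing a uniform density]
For $0<r<1$, let
\[
\rho^0=\frac1{2\pi},\qquad\rho^1(x)=\frac1{2\pi}\,\frac{1-r^2}{1-2r\cos x+r^2}.
\]
When $r$ is close to $1$, the target is sharply peaked. None of its Fourier coefficients vanishes, so Theorems \ref{no} and \ref{main} both apply. The set of $h$ for which Nelson's problem has a critical point has Lebesgue density one at the origin. Yet it is meagre, and it contains no rational multiple of $2\pi$.
\end{example}

\begin{example}[Product densities]
On $\T^n$, suppose that both $\rho^0$ and $\rho^1$ are products of smooth positive densities of one variable. Intersect the $n$ sets given by Theorem \ref{main} and multiply the corresponding solutions. This gives a smooth, nowhere vanishing solution of the two-point problem on $\T^n$, with the same bound on the exceptional set.
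\end{example}

\section{Conclusions}
We have shown that Nelson's variational problem on the circle has a critical point between any two smooth positive densities, for most small $h$. These critical points converge to the optimal transport, and their actions converge to the transport cost. Unlike the transport problem and the Schr\"odinger bridge, Nelson's problem depends on the arithmetic of $h$.

The proof is limited to the free equation in one dimension. A potential destroys the covariance \eqref{cov}. In higher dimensions Lemma \ref{identity} remains valid for a smooth geodesic, but isolated barriers no longer enclose the low frequencies. We do not settle these cases, nor the corresponding existence question for the graph action of \cite{CLZ}.

\end{document}
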